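\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The Mahler measure of Nair's family]{The Mahler measure of Nair's family as a sum of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nair's formula for the Mahler measure of $y+\prod_{j=1}^N(z_j+\omega)/(z_j+1)$, where $\omega=e^{2\pi i/3}$. The measure is written as one integral over a vertical line, and the residues to the right of that line add up to the required values of $\zeta(s)$ and $L(\chi_{-3},s)$. Nair's recursively defined coefficients are identified with the principal part of the $N$th power of a trigonometric function. This also gives a closed formula for them.
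\end{abstract}

\maketitle

\section{Introduction}

The (logarithmic) Mahler measure of $P\in\C(x_1,\dots,x_n)^\times$ is the mean value of $\log|P|$ on the unit torus,
\[
\m(P)=\frac1{(2\pi)^n}\int_{[-\pi,\pi]^n}\log\bigl|P(e^{i\theta_1},\dots,e^{i\theta_n})\bigr|\dd\theta_1\cdots\dd\theta_n .
\]
Its connection with $L$-functions goes back to Smyth \cite{Smyth}, who found that
\[
\m(1+x+y)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2),
\]
with $\chi_{-3}$ the non-trivial character modulo $3$. Deninger \cite{Deninger} later interpreted identities of this kind through regulators.

Exact evaluations in an unbounded number of variables are scarce. Lal\'in \cite{Lalin} (see also \cite{LL}) expressed the measure of $y+\prod_{j=1}^N(1-z_j)/(1+z_j)$ through odd zeta values when $N$ is even, and through values of $L(\chi_{-4},s)$ when $N$ is odd. Nair \cite{Nair} obtained a counterpart of conductor $3$ for
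\[
Q_N(z_1,\dots,z_N,y)=y+\prod_{j=1}^N\frac{z_j+\omega}{z_j+1},\qquad\omega=e^{2\pi i/3}.
\]
To state it, put
\begin{align*}
\mathcal C(h)&=(2h)!\left(1-\frac1{3^{2h+1}}\right)\left(1-\frac1{2^{2h+1}}\right)\zeta(2h+1),\\
\mathcal D(h)&=(2h+1)!\left(1+\frac1{2^{2h+2}}\right)L(\chi_{-3},2h+2).
\end{align*}

\begin{thm}[Nair]\label{thm:main}
For $n\ge1$,
\[
\m(Q_{2n})=\frac2{12^n}\Biggl(\sum_{h=1}^na_{n,h-1}\Bigl(\frac3\pi\Bigr)^{2h}\mathcal C(h)+\sum_{h=0}^{n-1}b_{n,h}\Bigl(\frac3\pi\Bigr)^{2h+1}\mathcal D(h)\Biggr),
\]
and for $n\ge0$,
\[
\m(Q_{2n+1})=\frac1{12^n\sqrt3}\Biggl(\sum_{h=1}^nc_{n,h-1}\Bigl(\frac3\pi\Bigr)^{2h}\mathcal C(h)+\sum_{h=0}^{n}d_{n,h}\Bigl(\frac3\pi\Bigr)^{2h+1}\mathcal D(h)\Biggr).
\]
The real numbers $a_{r,s},b_{r,s},c_{r,s},d_{r,s}$ are generated from $d_{0,0}=1$ by the recursion of \cite[Section 4.3]{Nair}, which is recalled in \eqref{eq:recj} and \eqref{eq:rec0} below.
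\end{thm}

The proof in \cite{Nair}, the only one we know of, integrates out the variables one at a time. It evaluates four two-parameter families of logarithmic integrals, keeps track of the signs of the variables at every step, and reaches the $L$-values through polylogarithms at sixth roots of unity. Here we prove the whole theorem, recursion included, without any of these steps. Our tools are Jensen's formula and the residue theorem.

We merge the four families of coefficients into a single array $\kappa_{N,k}$, $0\le k<N$, by setting
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_{2n,2h-1}&=a_{n,h-1},&\qquad\kappa_{2n,2h}&=b_{n,h},\\
\kappa_{2n+1,2h-1}&=c_{n,h-1},&\kappa_{2n+1,2h}&=d_{n,h}.
\end{aligned}
\end{equation}
The proof shows that these numbers have a direct description: as $T\to0$,
\[
\frac12\left(\cot\frac T2+\cot\Bigl(\frac\pi3-\frac T2\Bigr)\right)^N=\sum_{k=0}^{N-1}\frac{k!\,\kappa_{N,k}}{T^{k+1}}+O(1).
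\]
Table \ref{table} lists the first values. They reproduce the four examples in \cite[Table 1]{Nair}.

\begin{table}[ht]
\caption{The coefficients for $N\le4$}\label{table}
\renewcommand{\arraystretch}{1.4}
$\begin{array}{|c|cccc|}
\hline
N&\kappa_{N,0}&\kappa_{N,1}&\kappa_{N,2}&\kappa_{N,3}\\
\hline
1&1&&&\\
2&2/\sqrt3&2&&\\
3&4&2\sqrt3&2&\\
4&56/(3\sqrt3)&12&8/\sqrt3&4/3\\
\hline
\end{array}$
\end{table}

Our first step, the passage to a single integral, is not new. It uses the mean value of $|P|^s$, which is Akatsuka's zeta Mahler measure \cite{Akatsuka}. The closest work is that of Guo and Tao on Chinburg's conjecture. The proof of \cite[Lemma 2.1]{GT} contains our Lemma \ref{lem:M}, for a general angle, and reduces the measures of related polynomials to one Fourier integral, in the spirit of our Lemma \ref{lem:line}. Tang and Zhang \cite{TZ} make such a reduction for the areal measure of Lal\'in's family, and Bourgade, Fujita and Yor \cite{BFY} had earlier obtained zeta values from products of Cauchy variables. Trigonometric generating functions for the auxiliary integrals occur in \cite[Section 3.6]{Nair}, following \cite{LL}. What we add is the evaluation of $\m(Q_N)$ by shifting the contour, and the observation that Nair's recursion amounts to multiplication by one fixed function.

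Section \ref{sec:integrals} proves the two integral formulas that we need. In Section \ref{sec:compute} we sum the residues, identify the coefficients and deduce Theorem \ref{thm:main}. Its last subsection, which is not part of the proof, derives a three-term recurrence and a closed formula for the coefficients.

\section{Two integrals}\label{sec:integrals}

Throughout, $\delta=\pi/3$. For $|\operatorname{Re}s|<1$ let
\[
M(s)=\frac1{2\pi}\int_{-\pi}^{\pi}\left|\frac{e^{i\theta}+\omega}{e^{i\theta}+1}\right|^s\dd\theta .
\]
The quotient has one simple zero and one simple pole on the circle, so the integral converges absolutely and is holomorphic in this strip.

\begin{lem}\label{lem:M}
We have
\[
M(s)=\frac{\cos(\pi s/6)}{\cos(\pi s/2)}=\frac1{2\cos\delta s-1}.
\]
\end{lem}

\begin{proof}
By analytic continuation we may assume $0<s<1$. The modulus in the integrand is $|x|$, where
\[
x=\frac{\cos(\theta/2-\delta)}{\cos(\theta/2)}=\frac12+\frac{\sqrt3}2\tan\frac\theta2,
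\qquad\dd\theta=\frac{\sqrt3\dd x}{x^2-x+1}.
\]
The principal branch of $(-ix)^s$ is holomorphic in the upper half-plane and continuous up to the real axis, where its real part is $|x|^s\cos(\pi s/2)$. Closing the contour upwards, around the single pole $x=e^{i\delta}$, gives
\[
\frac{\sqrt3}{2\pi}\int_{-\infty}^\infty\frac{(-ix)^s\dd x}{x^2-x+1}=(-ie^{i\delta})^s=e^{-i\pi s/6}.
\]
Taking real parts proves the first equality. The second is the identity $\cos3u=(2\cos2u-1)\cos u$.
\end{proof}

From now on $M$ denotes the meromorphic function on $\C$ given by the lemma.

\begin{lem}\label{lem:line}
For $N\ge1$,
\begin{equation}\label{eq:line}
\m(Q_N)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}M(s)^N\,\frac{\dd s}{s^2}.
\end{equation}
\end{lem}

\begin{proof}
By Jensen's formula in $y$, $\m(Q_N)$ is the mean value on the $N$-torus of $\log\max(1,r)$, where $r=\prod_j|z_j+\omega|/|z_j+1|$. For $r>0$ we have the classical Perron integral
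\[
\log\max(1,r)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}r^s\,\frac{\dd s}{s^2},
\]
as one sees by closing the contour to the left if $r\ge1$ and to the right if $r<1$. Now average over the torus, where $r^s$ has mean $M(s)^N$. Fubini's theorem applies because $|r^s|=r^{1/2}$ has finite mean and $s^{-2}$ is integrable on the line.
\end{proof}

\section{Evaluating the Mahler measure}\label{sec:compute}

Everything will depend on the behaviour of $M$ at its pole $s=1$. Put $\Psi(T)=2\sqrt3\,M(1-T/\delta)$. The two expressions in Lemma \ref{lem:M} give, respectively,
\begin{align}
\Psi(T)&=\frac{3\cos(T/2)+\sqrt3\sin(T/2)}{\sin(3T/2)},\label{eq:psi1}\\
\Psi(T)&=\frac{\sin\delta}{\sin(T/2)\sin(\delta-T/2)}=\cot\frac T2+\cot\Bigl(\delta-\frac T2\Bigr).\label{eq:psi2}
\end{align}
In particular $\Psi(T)=2/T+O(1)$ at $T=0$. Define $\lambda_{N,k}$ by
\[
\frac12\Psi(T)^N=\sum_{k=0}^{N-1}\frac{k!\,\lambda_{N,k}}{T^{k+1}}+O(1).
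\]
Equivalently, for every function $H$ holomorphic at $0$,
\begin{equation}\label{eq:pair}
\frac12\Res_{T=0}\Psi(T)^NH(T)=\sum_{k=0}^{N-1}\lambda_{N,k}H^{(k)}(0).
\end{equation}

\subsection{Expressing the residues in terms of $L$-values}\label{sec:residues}

The function $M(s)=1/(2\cos\delta s-1)$ is even and has period $6$. Its poles are the integers prime to $6$, and it tends to $0$ as $|\operatorname{Im}s|\to\infty$, uniformly in $\operatorname{Re}s$. So we may move the line in \eqref{eq:line} to $\operatorname{Re}s=6J+\frac12$, for any positive integer $J$. There $|M(s)|\le M(\frac12)$ by periodicity, so the new integral is $O(1/J)$. Letting $J\to\infty$, we get
\[
\m(Q_N)=-\sum_{\substack{\ell\ge1\\(\ell,6)=1}}\Res_{s=\ell}\frac{M(s)^N}{s^2}.
\]

Given $\ell$, let $\varepsilon=\chi_{-3}(\ell)=\pm1$, so that $\ell\equiv\varepsilon\pmod6$, and substitute $s=\ell-\varepsilon T/\delta$. By periodicity and evenness, $M(s)=\Psi(T)/(2\sqrt3)$. Hence, by \eqref{eq:pair},
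\begin{align*}
-\Res_{s=\ell}\frac{M(s)^N}{s^2}
&=\frac1{(2\sqrt3)^N}\Res_{T=0}\Psi(T)^N\frac{\varepsilon/\delta}{(\ell-\varepsilon T/\delta)^2}\\
&=\frac2{(2\sqrt3)^N}\sum_{k=0}^{N-1}\frac{\lambda_{N,k}}{\delta^{k+1}}\,(k+1)!\,\frac{\chi_{-3}(\ell)^{k+1}}{\ell^{k+2}}.
\end{align*}
Summing over the $\ell$ prime to $6$ produces $\zeta(k+2)$ or $L(\chi_{-3},k+2)$, with the Euler factors at $2$ and $3$ removed. That is,
\[
(k+1)!\sum_{\substack{\ell\ge1\\(\ell,6)=1}}\frac{\chi_{-3}(\ell)^{k+1}}{\ell^{k+2}}=
\begin{cases}\mathcal C(h)&\text{if }k=2h-1,\\ \mathcal D(h)&\text{if }k=2h.\end{cases}
\]
We have proved that
\begin{equation}\label{eq:formula}
\m(Q_N)=\frac2{(2\sqrt3)^N}\Biggl(\sum_{0<2h\le N}\lambda_{N,2h-1}\frac{\mathcal C(h)}{\delta^{2h}}+\sum_{0\le2h<N}\lambda_{N,2h}\frac{\mathcal D(h)}{\delta^{2h+1}}\Biggr).
\end{equation}
This already evaluates $\m(Q_N)$. It remains to check that the $\lambda_{N,k}$ are the numbers produced by Nair's recursion.

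\subsection{The recursion}\label{sec:recursion}

We first recall the definitions. Six sequences of polynomials $\mathsf R_k,\mathsf S_k,\mathsf Y_k,\mathsf P_k,\mathsf Q_k,\mathsf Z_k$, with $k\ge0$, are introduced in \cite[Sections 3.1--3.4]{Nair}. Each is defined by a relation of the form
\begin{multline}\label{eq:F}
(k+1)\mathsf F_k(x)=\sum_{\substack{1<j\le k+1\\ j\text{ odd}}}(-1)^{\frac{j+1}2}\binom{k+1}j\nu^{j-1}\mathsf F_{k+1-j}(x)\\
+\sum_{j=0}^{k+1}\binom{k+1}jg^{(j)}(0)\,x^{k+1-j},
\end{multline}
with the following data (in \cite{Nair} the numbers $g^{(j)}(0)$ are written out):
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c||c|c|c|}
\hline
\mathsf F&\nu&g(T)&\mathsf F&\nu&g(T)\\
\hline
\mathsf R&3&\frac12(\cos T+\cos2T)&\mathsf P&6&\frac12(\cos T+\cos5T)\\
\mathsf S&3&\frac12(\sin T-\sin2T)&\mathsf Q&6&\frac12(\sin5T-\sin T)\\
\mathsf Y&3&-1-\cos3T&\mathsf Z&6&-2\cos3T\\
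\hline
\end{array}
\]
They enter the recursion only through the three combinations
\begin{align*}
\mathsf U_k(x)&=2^{k+1}\mathsf R_k(x/2)+\mathsf P_k(x),\\
\mathsf V_k(x)&=2^{k+1}\mathsf S_k(x/2)+\mathsf Q_k(x),\\
\mathsf W_k(x)&=2^{k+1}\mathsf Y_k(x/2)+\mathsf Z_k(x).
\end{align*}
Write $[x^j]$ for the coefficient of $x^j$. In the notation \eqref{eq:kappa}, the recursion starts from $\kappa_{1,0}=1$ and reads
\begin{align}
\kappa_{N+1,j}&=\sum_{k=0}^{N-1}\kappa_{N,k}\,[x^j]\Bigl(\mathsf U_k(x)+\frac{\mathsf V_k(x)}{\sqrt3}\Bigr)\qquad(1\le j\le N),\label{eq:recj}\\
\kappa_{N+1,0}&=\sum_{k=0}^{N-1}\kappa_{N,k}\Bigl(\frac{2\mathsf U_k(0)+\mathsf W_k(0)}3+\frac{2\mathsf V_k(0)}{\sqrt3}\Bigr).\label{eq:rec0}
\end{align}
This is only a change of notation. The polynomials $\mathsf U_k$ and $\mathsf W_k$ contain only the powers $x^{k+1},x^{k-1},\dots$, and $\mathsf V_k$ only the powers $x^k,x^{k-2},\dots$. After the vanishing terms are dropped, the cases $j=2h-1$, $j=2h>0$ and $j=0$ are the formulas of \cite[Section 4.3]{Nair} for $a_{n+1,h-1}$, $b_{n+1,h}$, $b_{n+1,0}$ when $N=2n+1$, and for $c_{n,h-1}$, $d_{n,h}$, $d_{n,0}$ when $N=2n$.

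\begin{lem}\label{lem:kernel}
For $N\ge1$ and $0\le j\le N$ we have $\kappa_{N+1,j}=\sum_{k=0}^{N-1}\kappa_{N,k}H_j^{(k)}(0)$, where
\[
H_0=\Psi+\frac{2\Psi'}\Psi,\qquad H_j=\frac{T^j}{j!}\Psi\quad(j\ge1).
\]
All the $H_j$ are holomorphic at $T=0$.
\end{lem}

\begin{proof}
Holomorphy is clear from $\Psi=2/T+O(1)$. Let $\mathsf F(x,T)=\sum_k\mathsf F_k(x)T^k/k!$. Relation \eqref{eq:F} compares the coefficients of $T^{k+1}/(k+1)!$ in
\[
\frac{\sin\nu T}\nu\,\mathsf F(x,T)=g(T)e^{xT}-g(0).
\]
Since $\mathsf U(x,T)=2\mathsf R(x/2,2T)+\mathsf P(x,T)$, and likewise for $\mathsf V$ and $\mathsf W$, the table gives
\begin{align*}
\mathsf U(x,T)\sin6T&=3(\cos T+\cos2T+\cos4T+\cos5T)e^{xT}-12,\\
\mathsf V(x,T)\sin6T&=3(-\sin T+\sin2T-\sin4T+\sin5T)e^{xT},\\
\mathsf W(x,T)\sin6T&=-6(1+2\cos3T+\cos6T)e^{xT}+24.
\end{align*}
With $\rho=4\cos(3T/2)\cos3T$, the three brackets equal $\rho\cos(T/2)$, $\rho\sin(T/2)$ and $\rho\cos(3T/2)$, while $\sin6T=\rho\sin(3T/2)$. By \eqref{eq:psi1}, therefore,
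\[
\mathsf U(x,T)+\frac{\mathsf V(x,T)}{\sqrt3}=\Psi(T)e^{xT}-\frac{12}{\sin6T}.
\]
For $j\ge1$ the coefficient of $x^j$ here is $H_j$, which settles \eqref{eq:recj}. For \eqref{eq:rec0}, put $u=\delta-T/2$. Then
\begin{align*}
\frac{2\mathsf U(0,T)+\mathsf W(0,T)}3+\frac{2\mathsf V(0,T)}{\sqrt3}
&=2\,\frac{\cos\frac T2+\sqrt3\sin\frac T2-\cos\frac{3T}2}{\sin\frac{3T}2}\\
&=2\,\frac{2\cos u+\cos3u}{\sin3u}=2\cot u .
\end{align*}
This is $H_0$, because \eqref{eq:psi2} gives $\Psi=\cot u+\cot\frac T2$ and $2\Psi'/\Psi=\cot u-\cot\frac T2$.
\end{proof}

\subsection{The final formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $N$ that $\kappa_{N,k}=\lambda_{N,k}$ for all $k$. For $N=1$ both sides equal $1$. If the claim holds for $N$, then Lemma \ref{lem:kernel} and \eqref{eq:pair} give
\[
\kappa_{N+1,j}=\frac12\Res_{T=0}\Psi^NH_j=\frac12\Res_{T=0}\Psi^{N+1}\frac{T^j}{j!}=\lambda_{N+1,j}.
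\]
For $j=0$ the middle equality holds because the extra term $2\Psi^{N-1}\Psi'=\frac2N(\Psi^N)'$ is a derivative, and so has no residue.

Thus \eqref{eq:formula} holds with $\kappa$ in place of $\lambda$. Its prefactor is $2/12^n$ for $N=2n$ and $1/(12^n\sqrt3)$ for $N=2n+1$. In view of \eqref{eq:kappa} and $1/\delta=3/\pi$, these two cases are the two assertions of the theorem.
\end{proof}

\subsection{A closed formula for the coefficients}\label{sec:closed}

Nair asks in \cite[Section 5]{Nair} whether the coefficients have a closed form. We obtain one for their generating polynomial
\[
K_N(x)=\sum_{k=0}^{N-1}\kappa_{N,k}x^k=\frac12\Res_{T=0}\Psi(T)^Ne^{xT}.
\]

\begin{prop}\label{prop:closed}
We have $K_1=1$, $K_2=2x+2/\sqrt3$ and, for $N\ge1$,
\begin{equation}\label{eq:three}
N(N+1)K_{N+2}=\frac{2N(2N+1)}{\sqrt3}K_{N+1}+4(x^2+N^2)K_N.
\end{equation}
Consequently, for $n\ge0$,
\begin{equation}\label{eq:closed}
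K_{n+1}(x)=\Bigl(\frac2{\sqrt3}\Bigr)^n\sum_{j=0}^n\binom{n+ix}{n-j}\binom{n-ix}je^{i\pi(2j-n)/3}.
\end{equation}
\end{prop}

\begin{proof}
The initial values come from $\Psi=2/T+1/\sqrt3+O(T)$. The function $f=1/\Psi=(2\cos(\delta-T)-1)/(2\sqrt3)$ satisfies
\[
(f')^2=\frac14-\frac f{\sqrt3}-f^2,\qquad f''=-f-\frac1{2\sqrt3}.
\]
Differentiating $\Psi^N=f^{-N}$ twice, we find
\[
(\Psi^N)''=\frac{N(N+1)}4\Psi^{N+2}-\frac{N(2N+1)}{2\sqrt3}\Psi^{N+1}-N^2\Psi^N.
\]
Multiply by $\frac12e^{xT}$ and take residues. After two integrations by parts the left side becomes $x^2K_N$, which proves \eqref{eq:three}.

The Jacobi polynomials
\[
p_n=P_n^{(\alpha,-\alpha)}(z)=\sum_{j=0}^n\binom{n+\alpha}{n-j}\binom{n-\alpha}j\Bigl(\frac{z-1}2\Bigr)^j\Bigl(\frac{z+1}2\Bigr)^{n-j}
\]
satisfy $p_0=1$, $p_1=z+\alpha$ and
\[
n(n+1)p_{n+1}=n(2n+1)zp_n-(n^2-\alpha^2)p_{n-1}\qquad(n\ge1),
\]
identically in $\alpha$ and $z$ \cite[(4.3.2), (4.5.1)]{Szego}. Take $\alpha=ix$ and $z=i/\sqrt3$. Then $(-2i)^np_n$ has the same initial values and the same recurrence as $K_{n+1}$, and \eqref{eq:closed} follows.
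\end{proof}

By induction, \eqref{eq:three} shows that $\kappa_{N,k}$ is a positive rational multiple of $(\sqrt3)^{N-1-k}$. In particular $a_{r,s},d_{r,s}\in\Q$ and $b_{r,s},c_{r,s}\in\sqrt3\,\Q$, as was shown in \cite[Section 4.5]{Nair}.

\section{Conclusion}

Each feature of Theorem \ref{thm:main} can be read off from $M(s)=1/(2\cos(\pi s/3)-1)$. The poles lie at the integers prime to $6$, which accounts for the Euler factors in $\mathcal C(h)$ and $\mathcal D(h)$. The expansions at the poles congruent to $1$ and to $-1$ are mirror images, which produces $\chi_{-3}$. The function $\Psi$ is neither even nor odd, so zeta values and $L$-values occur together. For Lal\'in's family the corresponding function is $1/\cos(\pi s/2)$. It is odd about each of its poles, and only one kind of value survives for each $N$.

If $\omega$ is replaced by $e^{2i\alpha}$ with $0<\alpha<\pi$, then $M(s)$ becomes $\cos((\pi/2-\alpha)s)/\cos(\pi s/2)$; compare \cite[Section 2.1]{GT}. This is periodic whenever $\alpha/\pi$ is rational, so the method of Section \ref{sec:residues} is available for the higher roots of unity raised in \cite[Section 5]{Nair}. We have not worked out the resulting combinations of $L$-values.

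\end{document}
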